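\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pTr}{pTr}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vu}{\bm{u}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\msc}{\mu_{\mathrm{sc}}}
\newcommand{\HS}{\mathrm{HS}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
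\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Thermalisation for Wigner matrices at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52, 46L54}
\keywords{Asymptotic freeness, Thermalisation, Eigenvectors, Random permutations}

\begin{document}

\begin{abstract}
We prove that an alternating product of deterministic matrices and bounded measurable functions of an $N\times N$ Wigner matrix $W$ has the normalised trace predicted by free probability, up to the optimal error $N^{-1+\xi}$. No smoothness is needed if the prediction is computed from the empirical spectral measure of $W$. In particular, the thermalisation formulas for $e^{\ii tW}$ hold uniformly in $t\in\R$. For matrix elements we obtain the optimal error $N^{-1/2+\xi}$ up to times $N^{1-\epsilon}$, and we show by a counterexample that here some regularity is necessary. The main ingredient is a flatness estimate for $f(W)$ that holds simultaneously for all functions $f$.
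\end{abstract}

\maketitle

\section{Introduction}

Wigner matrices are the simplest model of a chaotic quantum Hamiltonian, and the group $e^{\ii tW}$ is expected to decorrelate any family of observables. This effect is measured by
\begin{equation}\label{eq:intro}
\av{f_1(W)A_1\cdots f_k(W)A_k},\qquad \av{\vx,f_1(W)A_1\cdots A_{k-1}f_k(W)\vy},
\end{equation}
where $A_i$ are bounded deterministic matrices, $\vx,\vy$ are deterministic vectors and $\av{\cdot}=N^{-1}\Tr$. For polynomials $f_i$ the limit of the trace is given by Voiculescu's asymptotic freeness \cite{Voi} and its extensions. Cipolloni, Erd\H{o}s and Schr\"oder \cite[Theorem~2.6]{CES} proved that the two quantities in \eqref{eq:intro} agree with their free approximations up to the errors
\begin{equation}\label{eq:old}
N^{\xi-1}\max_i\|f_i\|_{H^k}\qquad\text{and}\qquad N^{\xi-1/2}\max_i\|f_i\|_{H^k}.
\end{equation}
They later lowered the Sobolev exponent to $\lceil k-a/2\rceil$ when $a$ of the $A_i$ are traceless \cite[Corollary~2.7]{CESopt}. Parraud and Schnelli \cite{PS} replaced the Sobolev norm by $\int(1+s^4)|\widehat f_i(s)|\dd s$ for every $k$, in the wider setting of polynomials in several Wigner matrices. Bounds sensitive to the rank of the observables were found in \cite{CEH}. For $f(x)=e^{\ii tx}$ all these errors grow like a power of $t$. To our knowledge, asymptotic freeness of Heisenberg evolutions for general Wigner matrices was known only for $t\ll N^{1/4}$ \cite[Theorem~1.2]{PS}. The Gaussian ensembles suggest that much more is true. Their eigenvectors are Haar distributed, so long-time correlations can be computed exactly in terms of the eigenvalues, see e.g.\ \cite{CHLY}.

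Our Theorem~\ref{thm:main} confirms this for Wigner matrices whose law is invariant under permutations of the basis. These include all real symmetric ones with identically distributed entries. First, if the free approximation is computed from the empirical spectral measure, then the error for the trace is $N^{\xi-1}$ for \emph{all bounded measurable} $f_i$. Second, the error for matrix elements is $N^{\xi-1/2}$ for all bounded $f_i$ with frequencies up to $N^{1-\epsilon}$. Both bounds are optimal up to $N^\xi$. Third, with the semicircle law in place of the empirical measure, \eqref{eq:old} improves to
\[
N^{\xi-1}(1+V)\qquad\text{and}\qquad N^\xi\big(N^{-1/2}+V/N\big),
\]
where $V\lesssim\max_i\|f_i\|_{H^1}$ bounds the total variations of the $f_i$. Finally, we show that the result for matrix elements is false without regularity, and that the result for traces is false without identical distribution.

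Our main application concerns $A(t):=e^{\ii tW}Ae^{-\ii tW}$. With $\mathring A:=A-\av A$ we obtain
\begin{equation}\label{eq:AB}
\av{A(t)B}=\av A\av B+\big|\av{e^{\ii tW}}\big|^2\av{\mathring A\mathring B}+\cO(N^{\xi-1})
\end{equation}
with very high probability for every $t\in\R$, however large compared with $N$. Similar formulas hold for any number of observables. Thus the spectral form factor is the only obstruction to thermalisation. Evolved observables become asymptotically free for time differences up to $N^{1-\epsilon}$, and in the Ces\`aro sense on every longer time scale.

The proof does not use multi-resolvent local laws. Instead we show in Theorem~\ref{thm:flat} that, with very high probability, the traceless part of $f(W)$ has an $\ell^2$-small diagonal and $\ell^4$-small entries for all $f$ at once. We then use that conjugation by a random permutation makes such matrices free from deterministic ones. This second step adapts the work of Anderson and Farrell \cite{AF}, who assumed invariance under signed permutations and entrywise bounds, and it relies on the graph sum estimate of Mingo and Speicher \cite{MS}. For qualitative results under permutation invariance see \cite{ACDGM}.

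The first step rests on an estimate for energy averages of resolvent entries, Lemma~\ref{lem:key}, and uses three known ideas. Eigenvector overlaps can be dominated by positive expressions in $\Im G$ \cite{CESeth,BL}. An $\ell^2\to\ell^4$ norm can be bounded through the operator norm of a tensor square \cite{BBHKSZ}. Moments of resolvent entries can be expanded around a minor, with a gain for each index that occurs an odd number of times \cite{EKY,BEKYY}.

\subsection*{Notation and conventions}
We write $[n]:=\{1,\dots,n\}$. The standard basis of $\C^N$ is $\ve_1,\dots,\ve_N$, and $\ve:=N^{-1/2}(1,\dots,1)$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\HS}$. The relation $X\lesssim Y$ means $X\le CY$ with $C$ independent of $N$. An event holds \emph{with very high probability} if its probability exceeds $1-N^{-C}$ for every fixed $C$ and all large $N$. We write $X\prec Y$ or $X=\cO_\prec(Y)$ if for every $\xi>0$ we have $|X|\le N^\xi Y$ with very high probability. All such statements are uniform in the deterministic functions, matrices, vectors and times, which may depend on $N$. The parameters $k$ and $\epsilon$ are fixed. For a partition $\sigma$ of $[n]$ and $\va\in[N]^n$ we set $\delta_\sigma(\va):=1$ if $\va$ is constant on each block of $\sigma$, and $\delta_\sigma(\va):=0$ otherwise.

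\section{Main results}

\begin{assumption}\label{ass}
The entries of $W=W^*\in\C^{N\times N}$ are independent up to symmetry, with $w_{ab}\overset{\mathrm d}{=}N^{-1/2}\chi_{\mathrm{od}}$ for $a<b$ and $w_{aa}\overset{\mathrm d}{=}N^{-1/2}\chi_{\mathrm d}$. The variables $\chi_{\mathrm{od}},\chi_{\mathrm d}$ do not depend on $N$, are centred and have all moments. Moreover $\E|\chi_{\mathrm{od}}|^2=1$ and $\chi_{\mathrm{od}}\overset{\mathrm d}{=}\overline{\chi_{\mathrm{od}}}$.
\end{assumption}

In the real case this is the assumption of \cite{CES}. In the complex case the last condition is stronger than the condition $\E\chi_{\mathrm{od}}^2\in\R$ imposed there. It ensures that $PWP^*\overset{\mathrm d}{=}W$ for every permutation matrix $P$. No density and no sign symmetry is required.

Let $\lambda_i,\vu_i$ be the eigenvalues and orthonormal eigenvectors of $W$. Let $\mu_W:=N^{-1}\sum_i\delta_{\lambda_i}$, and let $\msc$ be the semicircle law on $[-2,2]$. We denote by $\NC(S)$ the non-crossing partitions of $S\subset[k]$. The Kreweras complement $K(\pi)$ of $\pi\in\NC([k])$ is the coarsest partition of $\{1',\dots,k'\}\cong[k]$ whose union with $\pi$ is non-crossing for the order $1<1'<\dots<k<k'$.

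\begin{definition}[Free approximation, cf.\ \cite{CES}]
Given a probability measure $\mu$ and functions $f_1,\dots,f_k$, define the free cumulants $\mu_\circ[B]$ by
\[
\int\prod_{i\in S}f_i\dd\mu=\sum_{\pi\in\NC(S)}\prod_{B\in\pi}\mu_\circ[B],\qquad S\subset[k].
\]
For $\pi\in\NC([k])$, with $B(k)$ the block containing $k$ and all products in increasing order, put
\[
\pTr_\pi(A_1,\dots,A_{k-1}):=\prod_{j\in B(k)\setminus\{k\}}A_j\prod_{B\in\pi,\,B\ne B(k)}\Big\langle\prod_{j\in B}A_j\Big\rangle .
\]
The free approximation of $F_{[k]}:=f_1(W)A_1\cdots A_{k-1}f_k(W)$ with respect to $\mu$ is
\begin{equation}\label{eq:M}
M(\mu):=\sum_{\pi\in\NC([k])}\pTr_{K(\pi)}(A_1,\dots,A_{k-1})\prod_{B\in\pi}\mu_\circ[B].
\end{equation}
\end{definition}

Let $\cB(T)$ be the space of bounded continuous functions on $\R$ whose distributional Fourier transform is supported in $[-T,T]$. It contains $e^{\ii tx}$ for $|t|\le T$.

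\begin{theorem}\label{thm:main}
Let $W$ satisfy Assumption~\ref{ass} and let $k\ge1$. Let $A_1,\dots,A_k$ be deterministic matrices with $\|A_i\|\le1$, and let $f_1,\dots,f_k\colon\R\to\C$ be deterministic Borel functions with $|f_i|\le1$. Then
\begin{equation}\label{eq:av}
\av{f_1(W)A_1\cdots f_k(W)A_k}=\av{M(\mu_W)A_k}+\cO_\prec(N^{-1}).
\end{equation}
If in addition $f_i\in\cB(N^{1-\epsilon})$ for some $\epsilon>0$, then for deterministic $\vx,\vy$ of norm at most one
\begin{equation}\label{eq:iso}
\av{\vx,f_1(W)A_1\cdots f_k(W)\vy}=\av{\vx,M(\mu_W)\vy}+\cO_\prec(N^{-1/2}).
\end{equation}
\end{theorem}

Both errors are attained already for $k=1$. Indeed, $\av{WA}$ has variance $N^{-2}$ if $A$ is the cyclic shift, and $w_{12}$ has variance $N^{-1}$. For centred products the proof gives more. With $F_i:=f_i(W)$, and without any bound on the $f_i$,
\begin{equation}\label{eq:centred}
\big|\av{\mathring F_1\mathring A_1\cdots\mathring F_k\mathring A_k}\big|\prec\frac1N\prod_{i=1}^k\av{|F_i|^2}^{1/2}.
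\end{equation}
The deterministic approximation in \cite{CES,CESopt} is $M(\msc)$. For it we obtain the following.

\begin{corollary}\label{cor:BV}
In the setting of \eqref{eq:av}, let each $f_i$ have total variation at most $V$ on $[-3,3]$. Then for deterministic $\vx,\vy$ of norm at most one
\[
\av{(F_{[k]}-M(\msc))A_k}=\cO_\prec\Big(\frac{1+V}{N}\Big),\qquad
\av{\vx,(F_{[k]}-M(\msc))\vy}=\cO_\prec\Big(\frac1{\sqrt N}+\frac VN\Big).
\]
\end{corollary}

\subsection{Thermalisation and asymptotic freeness}
Put $\varphi_W(t):=\av{e^{\ii tW}}$ and $\varphi(t):=\int e^{\ii tx}\dd\msc(x)=J_1(2t)/t$, where $J_1$ is the Bessel function. Recall that $|\varphi(t)|\lesssim(1+|t|)^{-3/2}$.

\begin{corollary}\label{cor:therm}
Let all matrices and vectors below be deterministic with norm at most one.
\begin{enumerate}
\item[(i)] Formula \eqref{eq:AB} holds uniformly in $t\in\R$, and
\begin{align*}
\av{A(t)B}&=\av A\av B+\varphi(t)^2\av{\mathring A\mathring B}+\cO_\prec\big(N^{-1}+t^2N^{-2}\big),&&t\in\R,\\
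\av{\vx,A(t)\vy}&=\av A\av{\vx,\vy}+|\varphi_W(t)|^2\av{\vx,\mathring A\vy}+\cO_\prec(N^{-1/2}),&&|t|\le N^{1-\epsilon}.
\end{align*}
\item[(ii)] Let $k\ge2$, let $A_1,\dots,A_k$ be traceless and let $t_1,\dots,t_k\in\R$. With $s_i:=t_i-t_{i-1}$ and $t_0:=t_k$,
\[
|\av{A_1(t_1)\cdots A_k(t_k)}|\prec\frac1N+\max_i|\varphi_W(s_i)|^2\prec\frac1N+\max_i\Big(\frac1{(1+|s_i|)^3}+\frac{s_i^2}{N^2}\Big).
\]
\item[(iii)] For such $A_i$ and fixed reals $c_1\ne c_2\ne\dots\ne c_k\ne c_1$, uniformly in $T\ge1$,
\[
\frac1T\int_0^T|\av{A_1(c_1t)\cdots A_k(c_kt)}|\dd t\prec\frac1T+\frac1N.
\]
\end{enumerate}
\end{corollary}

The error $N^{-1}+t^2N^{-2}$ in (i) improves the error $|t|/N$ of \cite[Remark~2.8]{CESopt} for $1\ll|t|\ll N$. It shows the $t^{-3}$ decay for $t\le N^{1/3-\epsilon}$, that is, essentially until this decay reaches $1/N$. Applying (ii) to centred polynomials in the observables, we see that $A_1(t_1),\dots,A_p(t_p)$ are asymptotically free whenever $1\ll|t_i-t_j|\le N^{1-\epsilon}$ for $i\ne j$.

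\subsection{Limits of Theorem~\ref{thm:main}}
One cannot replace $\mu_W$ by $\msc$ in \eqref{eq:av}. If the entries take finitely many values, then Dirichlet's approximation theorem gives arbitrarily large deterministic $t$ with $\|e^{\ii tW}-1\|\le1/N$ for every realisation of $W$. Two further restrictions are also real.

\begin{proposition}\label{prop:counter}
\leavevmode
\begin{enumerate}
\item[(i)] There are a real symmetric $W$ satisfying Assumption~\ref{ass}, deterministic smooth functions $f=f_N$ with $|f|\le1$, and $c>0$ such that $\av{\ve,f(W)\ve}-\av{f(W)}\ge c$ with probability at least $c$ for large $N$. Thus \eqref{eq:iso} fails for general bounded functions.
\item[(ii)] Let $0<\epsilon<1/2$. There is a real symmetric $W$ with independent centred entries of variance $1/N$ and size $\cO(N^{-1/2})$, following two different laws, for which $\E\av{f(W)\mathring A}\gtrsim N^{-1/2-\epsilon/2}$ with some deterministic $|f|\le1$ and $\|A\|\le1$. Thus \eqref{eq:av} fails without identical distribution.
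\end{enumerate}
\end{proposition}

\begin{remark}
The term $V/N$ in Corollary~\ref{cor:BV} comes from eigenvalue rigidity, and we do not claim that it is optimal. By \eqref{eq:av}, improving it for traces is a question about the linear statistics $\av{f(W)}$ alone, for which Sobolev exponents close to $1/2$ are expected (see \cite{LS}). We do not address this question. We also do not know whether Theorem~\ref{thm:main} holds for complex entries whose law is not invariant under conjugation.
\end{remark}

\section{Uniform eigenvector estimates}

Let $G(z):=(W-z)^{-1}$ and $m(z):=\int(x-z)^{-1}\dd\msc(x)$, so that $-1/m=m+z$. We use the following standard results \cite{EYY,EKYY,BEKYY}; see also \cite[Theorem~3.2]{CES}.

\begin{theorem}[Local law, delocalisation and rigidity]\label{thm:input}
For deterministic unit vectors $\vx,\vy$, and for $|E|\le3$ and $N^{-1}\le\eta\le1$,
\[
|\av{\vx,(G-m)(E+\ii\eta)\vy}|\prec(N\eta)^{-1/2},\qquad\max_i|\av{\vx,\vu_i}|\prec N^{-1/2}.
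\]
Moreover, $\|W\|\le5/2$ with very high probability, and $\sup_J|\mu_W(J)-\msc(J)|\prec N^{-1}$, where $J$ runs over all intervals.
\end{theorem}

Integration by parts gives, simultaneously for all $f$,
\begin{equation}\label{eq:koksma}
\Big|\av{f(W)}-\int f\dd\msc\Big|\prec N^{-1}\operatorname{Var}_{[-3,3]}(f).
\end{equation}
We measure the flatness of a matrix by the norm
\[
\|F\|_\flat:=\Big(\sum_a|F_{aa}|^2\Big)^{1/2}+\Big(\sum_{a,b}|F_{ab}|^4\Big)^{1/4}+\|F\ve\|+\|F^*\ve\|.
\]
The next two theorems are the technical core of the paper. They are proved in Section~\ref{sec:tech}.

\begin{theorem}[Uniform flatness]\label{thm:flat}
The matrix $Q:=(|u_i(a)|^2-N^{-1})_{a,i\in[N]}$ satisfies $\|Q\|\prec N^{-1/2}$. Moreover, for every $\xi>0$, with very high probability
\begin{equation}\label{eq:flat}
\|f(W)-\av{f(W)}\|_\flat\le N^\xi\av{|f(W)|^2}^{1/2}\qquad\text{simultaneously for all } f\colon\R\to\C.
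\end{equation}
\end{theorem}

The first claim bounds the second singular value of the doubly stochastic matrix $(|u_i(a)|^2)$; see \cite{Ber} for this question in the Haar case. Equivalently, $\sum_i|\av{\vu_i,\mathring D\vu_i}|^2\prec\av{|D|^2}$ for all diagonal $D$, including those that depend on $W$. In contrast, the eigenstate thermalisation bound of \cite{CESeth} concerns one deterministic observable at a time.

\begin{theorem}[Matrix elements of one function]\label{thm:single}
Let $f\in\cB(N^{1-\epsilon})$ with $|f|\le1$ and unit vectors $\vx,\vy$ be deterministic. Then
\[
|\av{\vx,f(W)\vy}-\av{f(W)}\av{\vx,\vy}|\prec N^{-1/2}.
\]
\end{theorem}

\section{Proof of the main results}

The link between flatness and freeness is the following lemma, proved in Section~\ref{sec:perm}.

\begin{lemma}\label{lem:perm}
Let $P$ be a uniformly random permutation matrix. Let $F_i,A_i$ be deterministic matrices with $\av{A_i}=0$ and $\|A_i\|\le1$, and put $F_i^P:=PF_iP^*$. Fix an integer $p\ge1$.
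\begin{enumerate}
\item[(i)] If $\|F_i\|_\flat\le1$ for all $i$, then $\E|\Tr F_1^PA_1\cdots F_k^PA_k|^{2p}\lesssim1$.
\item[(ii)] If $|\av{\bm v,F_i\bm w}|\le N^{-1/2}$ for all $i$ and all $\bm v,\bm w\in\{\ve,\ve_1,\dots,\ve_N\}$, then for $\|\vx\|,\|\vy\|\le1$ we have $\E|\av{\vx,F_1^PA_1\cdots A_{k-1}F_k^P\vy}|^{2p}\lesssim N^{-p}$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $P$ independent of $W$. Then $PWP^*$ has the law of $W$, it has the same spectrum as $W$, and $f(PWP^*)=Pf(W)P^*$. We apply Lemma~\ref{lem:perm} conditionally on $W$ to suitable multiples of $\mathring F_i$ and $\mathring A_i$, and use Markov's inequality. Part (i) and \eqref{eq:flat} give \eqref{eq:centred}. For $f_i\in\cB(N^{1-\epsilon})$, part (ii), Theorem~\ref{thm:single} and a union bound give
\begin{equation}\label{eq:centrediso}
|\av{\vx,\mathring F_1\mathring A_1\cdots\mathring A_{k-1}\mathring F_k\vy}|\prec N^{-1/2}.
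\end{equation}

It remains to remove the centring. Consider the algebraic free product of the bounded Borel functions and $\C^{N\times N}$. Let $\tau$ be the free product of the functionals $\mu_W$ and $\av{\cdot}$ on it. This functional is tracial and vanishes on alternating products of centred elements. By \cite[Theorem~14.4]{NS}, for all matrices $A_i$,
\[
\tau(f_1A_1\cdots f_kA_k)=\av{M(\mu_W)A_k}.
\]
Let $w(W)$ be obtained from a word $w$ by replacing each $f$ by $f(W)$, and put $\Delta(w):=\av{w(W)}-\tau(w)$. Then $\Delta$ is linear and tracial, and it vanishes on each of the two algebras. Claim \eqref{eq:av} says that $\Delta(f_1A_1\cdots f_kA_k)=\cO_\prec(N^{-1})$.

We use induction on $k$. With $\mathring f_i:=f_i-\av{F_i}$, estimate \eqref{eq:centred} gives $\Delta(\mathring f_1\mathring A_1\cdots\mathring f_k\mathring A_k)=\cO_\prec(N^{-1})$. Expanding the product yields $\Delta(f_1A_1\cdots f_kA_k)$, plus terms in which at least one letter is deleted, with coefficients bounded by one. In such a term we merge neighbouring letters cyclically. The resulting word either lies in one of the two algebras, or has the original form with smaller $k$ and deterministic letters bounded by one. This proves \eqref{eq:av}.

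Claim \eqref{eq:iso} says that $N\Delta(f_1A_1\cdots f_k\,\vy\vx^*)=\cO_\prec(N^{-1/2})$. We use the same induction, for all $\epsilon>0$ at once, but we do not centre the last letter $\vy\vx^*$. Writing $\vy\vx^*$ as a traceless matrix plus a scalar shows that $\tau(\mathring f_1\mathring A_1\cdots\mathring f_k\,\vy\vx^*)=0$. So \eqref{eq:centrediso} bounds the centred term. Matrices that become adjacent to $\vy\vx^*$ are absorbed into $\vx$ and $\vy$, and products of at most $k$ functions from $\cB(N^{1-\epsilon})$ lie in $\cB(N^{1-\epsilon/2})$. \qed

\subsection{Proof of the corollaries and of Proposition~\ref{prop:counter}}

\begin{proof}[Proof of Corollary~\ref{cor:BV}]
Since $\|W\|\le5/2$ with very high probability, we may continue the $f_i$ by constants outside $[-3,3]$. The matrix $M(\mu)$ is a polynomial in the numbers $\int\prod_{i\in S}f_i\dd\mu$ with bounded matrix coefficients, and each monomial contains each $f_i$ exactly once. Hence \eqref{eq:koksma} gives $\|M(\mu_W)-M(\msc)\|\prec V/N$, and the first claim follows from \eqref{eq:av}. We also see that
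\begin{equation}\label{eq:Msmall}
\|M(\mu_W)\|\lesssim\av{h(W)}\quad\text{if all the functions are bounded and one satisfies }|f_i|\le h.
\end{equation}

For the second claim let $T:=N^{1-\epsilon}$. Fix a Schwartz probability density $\kappa\in\cB(1)$, and write $f_i=g_i+r_i$ with $g_i(x):=\int f_i(x-y/T)\kappa(y)\dd y$. Then $g_i\in\cB(T)$ and $|g_i|\le1$. Let $d_n$ be the supremum of $\max_i|r_i|$ over $[n/T,(n+1)/T]$. Then $d_n\le2$ and $\sum_nd_n\lesssim V\int(1+|y|)\kappa(y)\dd y\lesssim V$. The function
\[
h(x):=2\sum_{n\in\mathbf Z}d_n\frac{\sin^2(Tx-n)}{(Tx-n)^2}
\]
lies in $\cB(2T)$ and satisfies $|r_i|\le h\lesssim1$. Its integral is $\cO(V/T)$ and its variation is $\cO(V)$. So $\av{h(W)}\prec V/T$ by \eqref{eq:koksma}.

Expand $F_{[k]}$ using $f_i=g_i+r_i$. The term containing only $g$'s is covered by \eqref{eq:iso}. By \eqref{eq:Msmall} its free approximation differs from $M(\mu_W)$ by $\cO_\prec(V/T)$. In any other term let $j\le j'$ be the first and the last position of an $r$, and put
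\[
\vx':=\big(g_1(W)A_1\cdots g_{j-1}(W)A_{j-1}\big)^*\vx,\qquad\vy':=A_{j'}g_{j'+1}(W)\cdots A_{k-1}g_k(W)\vy .
\]
By Cauchy--Schwarz the term is at most a constant times $\av{\vx',h(W)\vx'}^{1/2}\av{\vy',h(W)\vy'}^{1/2}$. Both scalar products are matrix elements of products with functions in $\cB(2T)$. By \eqref{eq:iso} and \eqref{eq:Msmall} they are $\cO_\prec(N^{-1/2}+V/T)$. Since $\epsilon$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:therm}]
For $k=2$ and $f_1=\overline{f_2}=e^{\ii t\,\cdot}$ we have $M(\mu_W)=\av A+|\varphi_W(t)|^2\mathring A$. Moreover, $|\varphi_W(t)-\varphi(t)|\prec|t|/N$ by \eqref{eq:koksma}, and $|t\varphi(t)|\le1$. This gives (i).

For (ii) take $f_i=e^{\ii s_i\,\cdot}$. As in \cite{CES}, only those $\pi$ contribute for which $K(\pi)$ has no singleton. Then $|\pi|=k+1-|K(\pi)|\ge k/2+1$, so $\pi$ has at least two singletons. A singleton $\{i\}$ contributes the factor $\varphi_W(s_i)$.

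For (iii), the error in \eqref{eq:av} is bounded and is $\cO_\prec(N^{-1})$ uniformly in $t$. Jensen's inequality for high moments gives the same bound for its time average. Finally, for fixed $c\ne0$, \eqref{eq:koksma} gives
\[
\frac1T\int_\R e^{-|t|/T}|\varphi_W(ct)|^2\dd t=\frac2{N^2}\sum_{i,j}\frac1{1+c^2T^2(\lambda_i-\lambda_j)^2}\prec\frac1T+\frac1N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Fix a transcendental $\alpha\in(0,1)$. Let $\chi$ take the values $\alpha\pm2$ with probabilities $(1\mp\alpha)^2/8$, and the value $\alpha$ otherwise. Then $\E\chi=0$ and $\E\chi^2=1$. For (i) give all entries of $\sqrt NW$ the law of $\chi$. For (ii) give this law to the first $n:=\lfloor N^{1-\epsilon}\rfloor$ diagonal entries, and let all other entries be uniform signs. In both cases $\sqrt NW=W_0+\alpha D$, where $W_0$ has integer entries and $D$ is deterministic. In (i), $D=N\ve\ve^*$. In (ii), $D$ is the projection onto the first $n$ coordinates.

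The derivation $\mathrm d/\mathrm d\alpha$ of $\mathbf Q(\alpha)$ extends to a derivation $\partial$ of the field $\mathbf K$ of real numbers algebraic over $\mathbf Q(\alpha)$. Every eigenvalue $\nu$ of $\sqrt NW$ lies in $\mathbf K$, and its eigenspace has a basis in $\mathbf K^N$. Apply $\partial$ to $(W_0+\alpha D)\vu=\nu\vu$ for such a basis vector, and pair the result with any $\bm v$ in the eigenspace. This gives $\av{\bm v,D\vu}=(\partial\nu)\av{\bm v,\vu}$. Therefore
\[
\av{\vu_i,D\vu_i}=\partial(\sqrt N\lambda_i),
\]
so this overlap is a deterministic function of the eigenvalue. For each $N$ only finitely many numbers can occur as eigenvalues. Choose a smooth $f$ with $|f|\le1$ that equals $\sgn(\partial(\sqrt N\lambda)-\av D)$ at each such number $\lambda$. Then
\[
\av{f(W)\mathring D}=\frac1N\sum_i|\av{\vu_i,\mathring D\vu_i}|.
\]
In (i) the left side equals $\av{\ve,f(W)\ve}-\av{f(W)}\le2$. By \cite[Theorem~1.2]{BY}, $N\av{\ve,\vu_i}^2$ converges in moments to the square of a standard Gaussian, uniformly for $N/4\le i\le3N/4$. So the expectation of the right side is bounded below, and (i) follows. In (ii), $N(2n)^{-1/2}\av{\vu_i,\mathring D\vu_i}$ converges in moments to a standard Gaussian for every sequence of indices $i$, by \cite[Theorem~1.2]{BL}. So the expectation is $\gtrsim\sqrt n/N$.
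\end{proof}

\subsection{Proof of Lemma~\ref{lem:perm}}\label{sec:perm}
We use two inequalities for sums over indices in $[N]$. The first is a generalised H\"older inequality, cf.\ \cite{Fin}. If each function $h_t$ depends on some of the variables, and if for each variable the sum of $1/p_t$ over the functions depending on it is at least one, then
\begin{equation}\label{eq:holder}
\sum\prod_t|h_t|\le\prod_t\|h_t\|_{\ell^{p_t}}.
\end{equation}
This follows by summing one variable at a time, using H\"older's inequality and the monotonicity of $\ell^p$ norms.

The second is \cite[Theorem~6]{MS}. Place matrices of norm at most one on the edges of a connected directed multigraph, and sum the product of their entries over all labellings of the vertices. The result is at most $N$ in modulus if the graph is two-edge connected. Otherwise it is at most $N^{l/2}$, where $l$ is the number of leaves in the tree of two-edge connected components. In particular, it is at most $N^{v/2}$ if the graph has $v\ge2$ vertices.

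In both parts of the lemma the $2p$-th power is a sum over $\va\in[N]^{n}$, $n=4kp$. The summand is $\mathsf A(\va)\mathsf F(\va)$ when $P=1$. Here $\mathsf F$ is a product of entries of the $F_i$, and $\mathsf A$ is a product of entries of the $A_i$ and, in (ii), of $\vx$ and $\vy$. Some of these entries are conjugated. Each position in $[n]$ occurs exactly once in $\mathsf F$ and once in $\mathsf A$.

For a partition $\sigma$ of $[n]$ let $\mathsf F_\sigma:=\sum_{\va}\delta_\sigma(\va)\mathsf F(\va)$. Let $\mathsf F^0_\sigma$ be the part of this sum in which different blocks carry different values. Define $\mathsf A_\sigma$ and $\mathsf A_\sigma^0$ likewise. Averaging over $P$ shows that the moment equals
\begin{equation}\label{eq:permmoment}
\sum_\sigma\frac{\mathsf A^0_\sigma\,\mathsf F^0_\sigma}{N(N-1)\cdots(N-|\sigma|+1)}.
\end{equation}
We will find functions $\alpha,\beta$ on blocks, subadditive under disjoint unions, such that
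\begin{equation}\label{eq:alphabeta}
|\mathsf A_\sigma|\le\prod_{B\in\sigma}N^{\alpha(B)},\qquad|\mathsf F_\sigma|\le\prod_{B\in\sigma}N^{\beta(B)}\qquad\text{for all }\sigma.
\end{equation}
By M\"obius inversion, $\mathsf F^0_\sigma$ is a bounded linear combination of the $\mathsf F_{\sigma'}$ with $\sigma'$ coarser than $\sigma$, and similarly for $\mathsf A$. By subadditivity, \eqref{eq:alphabeta} then holds for $\mathsf A^0_\sigma$ and $\mathsf F^0_\sigma$ up to constants. We view $\mathsf A_\sigma$ and $\mathsf F_\sigma$ as sums over graphs whose vertices are the blocks. A block $B$ has degree $d=|B|$.

(i) Take $\beta=\frac12,\frac12,\frac14,0$ for $d=1$, $d=2$, $d=3$, $d\ge4$ respectively, and $\alpha:=1-\beta$. Both are subadditive, since $\beta\ge0$ is non-increasing and $\frac12\le\alpha\le1$.

A component of the $\mathsf A$-graph with $v\ge2$ vertices contributes at most $N^{v/2}$. A component with one vertex has even degree. It contributes $\Tr A_i=0$ if $d=2$, and at most $N$ if $d\ge4$. This gives the first bound in \eqref{eq:alphabeta}.

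In the $\mathsf F$-graph we first sum over the vertices of degree one. An isolated edge gives at most $N|\av{\ve,F_i\ve}|\le N$. Any other such vertex leaves at its neighbour a vector of $\ell^2$ norm at most $N^{1/2}$. We then apply \eqref{eq:holder}, with these vectors and the loops in $\ell^2$ and the other edges in $\ell^4$. At a vertex of degree $d\ge2$ the reciprocal exponents add up to at least $d/4$. For $d=2,3$ we add the constant function $1$ with reciprocal exponent $1-d/4$, whose norm is $N^{1-d/4}$. This gives the second bound. Since $\alpha+\beta=1$, the sum \eqref{eq:permmoment} is bounded.

(ii) Let $s=s(B)$ be the number of positions in $B$ that carry an entry of $\vx$ or $\vy$. Take
\[
\beta:=\min\{d/4,\,1-d/4\},\qquad\alpha:=(d-s)/4+\tfrac12\mathbf 1(d=1).
\]
Clearly $\alpha$ is subadditive. So is $\beta$, being concave in $d$ and zero at $d=0$.

In $\mathsf F_\sigma$, summing over a vertex of degree one replaces a basis vector by $N^{1/2}\ve$. After that every edge is at most $N^{-1/2}$, and every remaining vertex costs $N$. Assigning $N^{-1/4}$ to each end of an edge gives the bound with $\beta$.

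If a vertex of the $\mathsf A$-graph carries one loop and nothing else, then $\mathsf A_\sigma=0$. Otherwise every vertex with $d\ge2$ occurs in at least two factors. We apply \eqref{eq:holder} with all factors in $\ell^2$, adding the constant function at the vertices with $d=1$. Each matrix factor has $\ell^2$ norm at most $N^{1/2}$, which gives the bound with $\alpha$. Finally $\alpha+\beta=1-s/4$ and $\sum_Bs(B)=4p$, so \eqref{eq:permmoment} is $\cO(N^{-p})$. \qed

\section{Proof of the eigenvector estimates}\label{sec:tech}

Throughout this section $0<\epsilon<1/2$, $\eta:=N^{-1+\epsilon}$ and
\[
R(E):=\Im G(E+\ii\eta)=\sum_i\rho_i(E)\vu_i\vu_i^*,\qquad\rho_i(E):=\frac{\eta}{(\lambda_i-E)^2+\eta^2}.
\]
A superscript $\#$ indicates an optional entrywise complex conjugation.

\subsection{Energy averages of resolvent entries}
Fix $n,q\ge1$ and a map $\ell\colon[n]\to[q]$. For deterministic measurable functions with $|\phi_l|\le1$ and for $\va\in[N]^{2n}$ let
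\begin{equation}\label{eq:calM}
\mathcal M(\va):=\E\int_{[-3,3]^q}\prod_{\nu=1}^nR(E_{\ell(\nu)})_{a_{2\nu-1}a_{2\nu}}\prod_{l=1}^q\phi_l(E_l)\dd E_l .
\end{equation}
We call the elements of $[2n]$ \emph{legs}. The $\nu$-th factor and its two legs have the \emph{colour} $\ell(\nu)$. By permutation invariance, $\mathcal M(\va)$ depends only on which entries of $\va$ coincide. Hence for $N\ge2n$ there is a unique expansion
\[
\mathcal M(\va)=\sum_\sigma c_\sigma\delta_\sigma(\va)
\]
over the partitions $\sigma$ of the legs. A block of size two is called a \emph{pair}. We regard a pair as an edge between the colours of its legs. Let $\rk(\sigma)$ be the largest number of pairs contained in a union of two forests of this multigraph on $[q]$. Forests contain no loops and no double edges.

\begin{lemma}\label{lem:key}
We have $|c_\sigma|\prec N^{-g(\sigma)}$, where
\[
g(\sigma):=\frac12\rk(\sigma)+\frac14\sum_{B\in\sigma,\ |B|\ne2}\max\{|B|,3\}.
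\]
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to polynomials.}
It suffices to consider $\va\in I^{2n}$ with $I:=[2n]$. The $c_\sigma$ are bounded linear combinations of these values of $\mathcal M$, so an error $\cO(N^{-2n})$ in $\mathcal M$ is harmless. Write
\[
W=\begin{pmatrix}H&X^*\\X&\wt W\end{pmatrix},\qquad Y(z):=X^*(\wt W-z)^{-1}X,
\]
where $H$ is indexed by $I$. Let $z=E\pm\ii\eta$, $m=m(z)$ and $Z:=H-Y(z)+m$. The Schur complement formula gives $G|_I=(m^{-1}+Z)^{-1}$. Since $1\lesssim|m|\le1$, the local law implies $\|Z\|\prec N^{-\epsilon/2}$. We have
\[
G|_I=m\sum_{j<L}(-mZ)^j+(-mZ)^LG|_I .
\]
All $L^p$ norms of $\|Z\|$ and $\|G\|$ are bounded by a fixed power of $N$. So for a large fixed $L$ the last term is negligible in \eqref{eq:calM}. We may thus replace $R(E)|_I$ by a finite linear combination of words in the \emph{letters} $H$, $Y(E+\ii\eta)$ and $Y(E-\ii\eta)$. The coefficients are bounded deterministic functions of $E$.

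\emph{Step 2: Graphical expansion.}
Fix one word for each of the $n$ factors and write out the matrix products. Each letter inherits the colour of its factor. It has two \emph{slots}, one for its row index and one for its column index. Let $\wt\lambda_i,\wt\vu_i$ be the eigenvalues and eigenvectors of $\wt W$. Then
\[
Y(z)_{cd}=\sum_i\frac{\overline{y_{ic}}\,y_{id}}{\wt\lambda_i-z},\qquad y_{ic}:=\sum_b\overline{\wt u_i(b)}X_{bc}.
\]
We take the expectation over $H$ and $X$, given $\wt W$, and expand it in joint cumulants. These two matrices are independent and centred, so only two kinds of cumulants occur, both of order $s\ge2$. The first kind is
\begin{equation}\label{eq:cumy}
\kappa(y^\#_{i_1c_1},\dots,y^\#_{i_sc_s})=\mathbf 1(c_1=\dots=c_s)\,C\,N^{-s/2}\sum_b\prod_{t=1}^s\wt u^\#_{i_t}(b),
\end{equation}
where $C$ is a cumulant of $\chi_{\mathrm{od}},\overline{\chi_{\mathrm{od}}}$ determined by the conjugations.

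The second kind is $\kappa(H_{c_1d_1},\dots,H_{c_sd_s})$, which vanishes unless all sets $\{c_t,d_t\}$ coincide. It equals $N^{-s/2}$ times a linear combination, with constant coefficients, of the following indicators. There is one indicator for each way of splitting the $2s$ slots into two groups that contain one slot of every letter. It requires equal indices within each group. One more indicator requires all $2s$ indices to be equal; it corrects the value on the diagonal. The coefficients are constant because $\chi_{\mathrm{od}}\overset{\mathrm d}{=}\overline{\chi_{\mathrm{od}}}$.

Each term of the expansion is therefore described by a partition of the slots into groups, which we call \emph{nodes}. A node has at least two slots, either all from $Y$-letters or all from $H$-letters, and it forces their indices to be equal. To a node with $s$ slots we attach the weight
\[
\vartheta:=\Big|\sum_b\prod_{t=1}^s\wt u^\#_{i_t}(b)\Big|\quad\text{for a $Y$-node},\qquad\vartheta:=N^{-s/4}\quad\text{for an $H$-node}.
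\]
The powers $N^{-s/2}$ in \eqref{eq:cumy} amount to a factor $1/N$ for each $Y$-letter.

Define a multigraph $\Gamma$ whose vertices are the legs and the nodes. A word with $j$ letters has $j+1$ indices. Each of them occurs at two consecutive places, which are legs or slots, and we draw an edge between the corresponding vertices. In particular, the empty word gives one edge between its two legs. Legs have degree one, and a node with $s$ slots has degree $s$. The sum over the inner indices in $I$ gives a constant times $\delta_\sigma(\va)$, where $\sigma$ is the partition of the legs by the components of $\Gamma$.

For a letter $t$ let $l_t$ be its colour and $i_t$ its eigenvalue index. For an $H$-letter, $i_t$ is a dummy index. Put
\[
\omega_E(i):=\frac1N\Big(1+\frac1{|\wt\lambda_i-E-\ii\eta|}\Big).
\]
As $\sum_i\omega_E(i)\ge1/2$, the contribution of $\Gamma$ to $c_\sigma$ is at most a constant times the expectation of
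\begin{equation}\label{eq:value}
\int_{[-3,3]^q}\sum_{(i_t)}\prod_t\omega_{E_{l_t}}(i_t)\prod_{\text{nodes}}\vartheta\,\prod_l\dd E_l.
\end{equation}
This quantity is deterministically bounded by a power of $N$, so it suffices to bound it in the sense of $\prec$.

\emph{Step 3: Estimate of a graph.}
Up to a factor tending to one, $\wt W$ is a Wigner matrix satisfying Assumption~\ref{ass}. So \eqref{eq:koksma} and direct integration give
\begin{equation}\label{eq:omega}
\sup_E\sum_i\omega_E(i)\prec1,\qquad\max_i\int_{-3}^3\omega_E(i)\dd E\prec\frac1N.
\end{equation}
All weights satisfy $\vartheta\le1$. By delocalisation, a $Y$-node of degree $s\ge3$ has $\vartheta\prec N^{1-s/2}$, uniformly in its indices. In Step 4 we show that
\begin{equation}\label{eq:cubic}
\max_{i_1,i_2,i_3}\Big|\sum_bu^\#_{i_1}(b)u^\#_{i_2}(b)u^\#_{i_3}(b)\Big|\prec N^{-1}.
\end{equation}
Granting this, and applying it to $\wt W$, every node of degree $s\ge3$ has $\vartheta\prec N^{-s/4}$.

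Consider a component of $\Gamma$ with $d$ legs. If $d=1$, then by parity it contains a node of degree at least three. If $d\ge3$, connectedness gives $\sum(s-2)\ge d-2$, where the sum runs over its nodes of degree $s\ge3$. There is at least one such node, so their degrees add up to at least $d$. In both cases the component contributes a factor $\cO_\prec(N^{-\max\{d,3\}/4})$, as required.

Let $\mathcal P_1,\mathcal P_2$ be disjoint forests of pairs with $|\mathcal P_1|+|\mathcal P_2|=\rk(\sigma)$. If the component of one of these pairs contains a node of degree at least three, then it already contributes $\cO_\prec(N^{-1/2})$, and we remove the pair from its forest. The component of each remaining pair is a path between its two legs.

Every edge of $\Gamma$ joins two places of the same colour, so along such a path the colour changes only at nodes. Regard a node of degree two as an edge between the colours of its slots. The nodes on the paths of $\mathcal P_j$ then connect the two colours of every pair in $\mathcal P_j$. Hence they contain a forest $\mathcal T_j$ on $[q]$ with $|\mathcal T_j|\ge|\mathcal P_j|$. The sets $\mathcal T_1$ and $\mathcal T_2$ are disjoint.

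We bound all other weights by their suprema and apply Cauchy--Schwarz in \eqref{eq:value}. It remains to show that
\begin{equation}\label{eq:forest}
\int_{[-3,3]^q}\sum_{(i_t)}\prod_t\omega_{E_{l_t}}(i_t)\prod_{\mathcal T_j}\vartheta^2\,\prod_l\dd E_l\prec N^{-|\mathcal T_j|},\qquad j=1,2.
\end{equation}
The weight $\vartheta(i,i')$ of a node of degree two is either $N^{-1/2}$ or the modulus of an entry of a unitary matrix. In both cases the sum of $\vartheta^2$ over either index is at most one. Take a colour $l$ that is a leaf of $\mathcal T_j$, and let $t$ be the letter of colour $l$ at its unique node in $\mathcal T_j$. First sum over the indices of the other letters of colour $l$. Then integrate over $E_l$, and finally sum over $i_t$. By \eqref{eq:omega} this gives a factor $\cO_\prec(N^{-1})$ and removes the leaf. Iterating proves \eqref{eq:forest}, since isolated colours contribute $\cO_\prec(1)$.

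\emph{Step 4: Proof of \eqref{eq:cubic}.}
Without \eqref{eq:cubic} we still know that $\vartheta\prec N^{-1/2}$ for nodes of degree at least three. A component with an odd number of legs contains such a node. So \eqref{eq:value} and \eqref{eq:omega} give
\begin{equation}\label{eq:weak}
|c_\sigma|\prec N^{-o(\sigma)/2},\qquad o(\sigma):=\#\{B\in\sigma:|B|\text{ is odd}\}.
\end{equation}
Consider
\[
\Theta(E_1,E_2,E_3):=\sum_{a,b}\prod_{t=1}^3R(E_t)^\#_{ab}=\sum_{i_1,i_2,i_3}\prod_{t=1}^3\rho_{i_t}(E_t)\,\Big|\sum_b\prod_{t=1}^3u^\#_{i_t}(b)\Big|^2 .
\]
Since $\overline{R_{ab}}=R_{ba}$, the quantity $\E\int_{[-3,3]^3}\Theta^p$ is a sum of terms \eqref{eq:calM} over $2p$ indices. Each index fills three legs. For a given $\sigma$, the constraint $\delta_\sigma$ divides these indices into groups, and the sum gives a factor $N$ per group. A group consisting of one index contains an odd block of $\sigma$. By \eqref{eq:weak}, each index therefore costs at most $N^{1/2}$, and $\E\int\Theta^p\prec N^p$.

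Let $\Lambda$ be the left side of \eqref{eq:cubic}. We have $\rho_i(E)\ge1/(2\eta)$ for $|E-\lambda_i|\le\eta$. Hence $\int\Theta^p\ge\eta^3(2\eta)^{-3p}\Lambda^{2p}$ on the event $\|W\|\le5/2$. Markov's inequality with large $p$ gives $\Lambda^2\prec N\eta^3=N^{-2+3\epsilon}$. As $\Lambda$ does not depend on $\epsilon$, this proves \eqref{eq:cubic}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flat}}
We treat the diagonal and the off-diagonal entries together, using a parameter $r\in\{1,2\}$. For $r=1$ let $J_1:=[N]$. For $r=2$ let $J_1,J_2$ be a deterministic partition of $[N]$ with $|J_j|\ge\lfloor N/2\rfloor$. Let $\Pi_j$ be the orthogonal projection of $\C^{J_j}$ onto the vectors with zero sum, and let $\Pi:=\bigotimes_j\Pi_j$. For $\va,\vb\in\prod_jJ_j$ and $\bm i\in[N]^r$ define, with $j+1$ taken modulo $r$,
\[
U_{\va\bm i}:=\prod_{j=1}^ru_{i_j}(a_j)\overline{u_{i_j}(a_{j+1})},\qquad S_{\va\vb}:=\prod_{j=1}^r\int_{-3}^3R(E)_{a_jb_j}R(E)_{b_{j+1}a_{j+1}}\dd E .
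\]
We claim that
\begin{equation}\label{eq:U}
\|\Pi U\|\prec N^{-r/2}.
\end{equation}

\emph{Step 1: Positivity.}
By the spectral decomposition,
\[
S=\sum_{\bm i,\bm i'}\Big(\prod_j\int_{-3}^3\rho_{i_j}\rho_{i'_j}\dd E\Big)\bm v_{\bm i\bm i'}\bm v_{\bm i\bm i'}^*,\qquad v_{\bm i\bm i'}(\va):=\prod_ju_{i_j}(a_j)\overline{u_{i_j'}(a_{j+1})}.
\]
Thus $S\ge0$. Keeping only the terms with $\bm i=\bm i'$, we get $S\ge(2\eta)^{-r}UU^*$ on the event $\|W\|\le5/2$. We will show that for every fixed $p$
\begin{equation}\label{eq:trace}
\E\Tr(\Pi S\Pi)^p\prec N^r .
\end{equation}
This gives $\|\Pi S\Pi\|\prec1$ and so $\|\Pi U\|^2\prec\eta^r$. Since $\epsilon$ is arbitrary, \eqref{eq:U} follows.

\emph{Step 2: Proof of \eqref{eq:trace}.}
With $\va^{p+1}:=\va^1$ we have
\[
\Tr(\Pi S\Pi)^p=\sum_{\va^1,\vb^1,\dots,\va^p,\vb^p}\ \prod_{\theta=1}^pS_{\va^\theta\vb^\theta}\prod_{\theta,j}(\Pi_j)_{b^\theta_ja^{\theta+1}_j}.
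\]
The expectation of $\prod_\theta S_{\va^\theta\vb^\theta}$ has the form \eqref{eq:calM}. There are $rp$ colours $(\theta,j)$, one for each integral, and each colour has two factors. We call $\theta$ the \emph{level} of the colour and of its legs. Each of the indices $a_j^\theta,b_j^\theta$ fills two legs. The left side of \eqref{eq:trace} therefore equals $\sum_\sigma c_\sigma t_\sigma$, where $t_\sigma$ is the sum of $\delta_\sigma$ times the product of the entries of the $\Pi_j$.

The four legs filled by $b^\theta_j$ and $a_j^{\theta+1}$ form the \emph{site} $(\theta,j)$. The blocks of the finest common coarsening of $\sigma$ and the partition into sites are called \emph{classes}. Let $\gamma$ be their number. We note three facts.
\begin{enumerate}
\item[(a)] We have $|t_\sigma|\lesssim N^\gamma$. Indeed, $(\Pi_j)_{ba}=\delta_{ba}-|J_j|^{-1}$. Using only the first terms leaves $\gamma$ free indices. Each use of a second term frees at most one more index and gives a factor $\cO(N^{-1})$.
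\item[(b)] We have $t_\sigma=0$ if a class contains sites with different $j$, because $J_1\cap J_2=\emptyset$.
\item[(c)] We have $t_\sigma=0$ if the two legs of some $b_j^\theta$ form a block of $\sigma$. In that case $b_j^\theta$ is summed freely against $\Pi_j$.
\end{enumerate}
By Lemma~\ref{lem:key} and (a), it suffices to show that $g(\sigma)\ge\gamma-r$ whenever $t_\sigma\ne0$. We disregard the at most $r$ classes that contain a site with $\theta=p$.

Suppose a class contains a block that is not a pair. Its number of legs is even, so it contains either a block of size at least four or two odd blocks. It thus contributes at least $1$ to the second term of $g(\sigma)$.

Now suppose a class consists of pairs. Let $(\theta,j)$ be its site with the smallest $\theta$, which is unique by (b). The two legs of $b_j^\theta$ have level $\theta$, and all other legs of the class have higher level. By (c) these two legs lie in two different pairs, each of which leads to a higher level. We put such a pair into $\mathcal P_1$ if its lower leg belongs to the first factor of its colour, and into $\mathcal P_2$ otherwise.

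Every factor has exactly one leg filled by a $b$-index. So in each of $\mathcal P_1,\mathcal P_2$ a colour is the lower end of at most one edge. A colour of minimal level on a cycle would be the lower end of two edges. Hence $\mathcal P_1$ and $\mathcal P_2$ are forests, and each class consisting of pairs contributes $1$ to the resulting lower bound on $\frac12\rk(\sigma)$. This proves \eqref{eq:trace}.

\emph{Step 3: Conclusion.}
For $r=1$ we have $\Pi U=Q$, so \eqref{eq:U} is the first claim of the theorem. For \eqref{eq:flat} we may assume that $f$ is real. Put $F:=f(W)$ and $\bm f:=(f(\lambda_i))_i$, so that $\|\bm f\|^2=N\av{F^2}$. All bounds below hold on an event that does not depend on $f$.

We have $(Q\bm f)_a=\mathring F_{aa}$, and hence $\sum_a|\mathring F_{aa}|^4\le(\sum_a|\mathring F_{aa}|^2)^2\prec\av{F^2}^2$. Delocalisation gives $\|\mathring F\ve\|^2\prec\av{F^2}$ and $\max_a(F^2)_{aa}\prec\av{F^2}$.

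For $r=2$, the vector $U(\bm f\otimes\bm f)$ is the matrix $\Phi:=(|F_{ab}|^2)_{a\in J_1,b\in J_2}$. So \eqref{eq:U} gives $\|\Pi_1\Phi\Pi_2\|_{\HS}\prec\av{F^2}$. The row and column sums of $\Phi$ are at most $\max_a(F^2)_{aa}$. Therefore $\|(1-\Pi_1)\Phi\|_{\HS}+\|\Phi(1-\Pi_2)\|_{\HS}\prec\av{F^2}$, and
\[
\sum_{a\in J_1,\,b\in J_2}|F_{ab}|^4=\|\Phi\|_{\HS}^2\prec\av{F^2}^2 .
\]
A uniformly random admissible partition separates two given indices with probability at least $1/2$. Hence there are $\cO(\log N)$ deterministic admissible partitions that together separate all pairs $a\ne b$. Summing over them proves \eqref{eq:flat}. \qed

\subsection{Proof of Theorem~\ref{thm:single}}
We may assume that $f$ is real and $\epsilon<1/2$. Put $F:=f(W)$. It suffices to prove $|\av{\vx,F\vy}|\prec N^{-1/2}$ for $\vx\perp\vy$. Indeed, a general $\vy$ is the sum of a multiple of $\vx$ and a vector orthogonal to $\vx$. If $\vx=\vx_1,\vx_2,\dots,\vx_N$ is an orthonormal basis, then
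\[
\av{\vx,\mathring F\vx}=\frac1N\sum_{j\ge2}\Re\av{\vx+\vx_j,F(\vx-\vx_j)},\qquad\vx+\vx_j\perp\vx-\vx_j .
\]

Choose $h\in L^1(\R)$ with $\widehat h(s)=e^{|s|}$ for $|s|\le2$; any compactly supported Lipschitz extension of $\widehat h$ will do. Let $\phi$ be the convolution of $f$ with $\eta^{-1}h(\cdot/\eta)$. Then $|\phi|\lesssim1$. The Poisson kernel has Fourier transform $e^{-\eta|s|}$ and $f\in\cB(1/\eta)$, so
\[
F=\frac1\pi\int_\R\phi(E)R(E)\dd E .
\]
On the event $\|W\|\le5/2$, the region $|E|>3$ contributes a matrix of norm $\cO(\eta)\le\cO(N^{-1/2})$. It remains to bound $\Xi:=\int_{-3}^3\phi(E)\av{\vx,R(E)\vy}\dd E$.

We have $\E|\Xi|^{2p}=\sum_\sigma c_\sigma t_\sigma$, where now there are $2p$ colours with one factor each. Here $t_\sigma$ is a product over the blocks $B\in\sigma$. The factor for $B$ is a sum over $a\in[N]$ of a product of $|B|$ numbers of the form $x_a^\#$ or $y_a^\#$. It is at most $N^{1/2}$ if $|B|=1$ and at most $1$ otherwise. It vanishes if $B$ consists of the two legs of one colour, because $\vx\perp\vy$.

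So if $t_\sigma\ne0$, the pairs form a loopless multigraph of maximal degree at most two. Such a graph is a union of two forests, as one sees by moving one edge of each cycle to the second forest. Thus $\rk(\sigma)$ equals the number of pairs. By Lemma~\ref{lem:key}, each block $B$ contributes at most $N^{-|B|/4}$ to $c_\sigma t_\sigma$; for a singleton this is $N^{-3/4}N^{1/2}$. There are $4p$ legs, so $\E|\Xi|^{2p}\prec N^{-p}$. Markov's inequality completes the proof. \qed

\end{document}
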